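# Gauge invariant ultraviolet operators in supersymmetric SO(10) GUT and cosmology without D-parity walls

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the D-parity domain walls of the minimal supersymmetric SO(10) grand unified theory (MSGUT). It has been proposed that their removal needs a Planck suppressed operator that violates SO(10), and that even then a right handed scale $M_R\sim10$–$100$ TeV is marginal if there is weak inflation. We show that this operator gives no pressure difference once the vacuum expectation values (vevs) relax. We then solve for the wall of the renormalisable theory in its left-right limit. Among colour and charge preserving profiles it splits into two BPS walls, with tension proportional to $M_R^4$, which enclose a phase with $SU(2)_L$ broken.

The problem is cured by an SO(10) *invariant* quartic operator of the $\mathbf{210}$, with no new fields. It creates a left-right vacuum that the renormalisable theory lacks, whose spectrum we compute. After two tunings, the only broken phase at the scale $M_R$ is one connected gauge orbit of Standard Model vacua. Walls therefore do not form, whatever the expansion history, even for $M_R\sim10$–$100$ TeV. The same holds for almost every choice of the invariant quartic couplings.

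## I. Introduction

The MSGUT places each family, with its right handed neutrino, in a $\mathbf{16}$ of SO(10). It breaks the group to the Standard Model (SM) with a $\mathbf{210}$ and a $\mathbf{126}+\overline{\mathbf{126}}$, contains the seesaw mechanism and keeps R-parity exact [1,2]. It also allows an intermediate left-right (LR) stage with group $G_{LR}=SU(3)_c\times SU(2)_L\times SU(2)_R\times U(1)_{B-L}$. This breaks to the minimal supersymmetric SM (MSSM) at a scale $M_R$ below the unification scale $M_X$.

The group SO(10) contains an element, D-parity, that exchanges $SU(2)_L$ and $SU(2)_R$. If it survives the first stage of breaking, its later breaking produces domain walls. Kibble, Lazarides and Shafi [3] showed that these walls are bounded by strings formed at $M_X$ and can shrink away. However, the inflation needed to dilute monopoles dilutes the strings too. Garg and Yajnik [4] argued that walls arise in the MSGUT even for one step breaking.

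Banerjee and Yajnik [5] observed that an invariant superpotential cannot split vacua related by D-parity, and concluded that SO(10) must be broken explicitly. They proposed a quartic operator for this purpose and constrained it for radiation domination, matter domination and weak inflation. In the last case they found $M_R\sim10$–$100$ TeV to be marginal. Their proposal was adopted in [6]. A later mechanism without such operators [7] applies to non-supersymmetric LR models and succeeds with probability about $1/4$.

Another remedy, due to Chang, Mohapatra and Parida [8], is to break D-parity far above $M_R$ with an odd singlet. Supersymmetric versions use a different or larger Higgs sector [9–11]. Those with triplets tend to have charge breaking vacua, as reviewed in [10]. The $\mathbf{210}$ does contain an odd singlet, but it vanishes in the only LR vacuum of the renormalisable MSGUT. Non-renormalisable terms were considered in [12] for lifting the light coloured states of that vacuum, with D-parity kept intact.

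The aim of this paper is to eliminate the walls with the MSGUT fields alone and with SO(10) exact. We show that invariant operators, of the same order in $1/M_{Pl}$ as that of [5], realise the idea of [8]. At a suitable point they leave light precisely the right handed half of the model of Aulakh, Benakli and Senjanović [13], which has neither a flipped nor a charge breaking vacuum. All calculations are at tree level.

In Sec. II we re-examine the pressure difference of [5] and determine the wall of the renormalisable theory, with the proof of the tension bound in Appendix A. Section III introduces the new operator and classifies the vacua, using the spectrum derived in Appendix B. Section IV treats cosmology and Sec. V concludes.

## II. MSGUT superpotential and the D-parity walls

We treat the $\mathbf{210}$ as a 4-form $\Phi$, and the $\mathbf{126}$, $\overline{\mathbf{126}}$ as 5-forms $\Sigma$, $\bar\Sigma$. The $\mathbf{10}$ has no vev at these scales and is omitted. For $k$-forms let $(\phi,\chi)=\phi_{i_1\dots i_k}\chi_{i_1\dots i_k}/k!$, without complex conjugation. With $\iota_i$ denoting contraction, define
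$$
\mathcal O_\Phi=\tfrac14\,\Phi_{ijkl}\;e^k\wedge e^l\wedge\iota_j\iota_i . \tag{1}
$$
The superpotential of [2] is then
$$
W_{\rm ren}=m(\Phi,\Phi)+\tfrac{\lambda}{3}(\Phi,\mathcal O_\Phi\Phi)+\big(\bar\Sigma,(M+\eta\,\mathcal O_\Phi)\Sigma\big). \tag{2}
$$

Write $0$ for the index 10 and put $J=e^{12}+e^{34}+e^{56}$. Eight fields are invariant under colour, electric charge and the centre of $SU(2)_L$. Four are the neutral triplet components $\sigma_{R,L}$, $\bar\sigma_{R,L}$ of $\Sigma$, $\bar\Sigma$. The other four are given by
$$
\Phi=\tfrac a2 J\wedge J+p\,e^{7890}+J\wedge\big[\omega_R(e^{78}+e^{90})+\omega_L(e^{78}-e^{90})\big]. \tag{3}
$$
D-parity acts as $p\to-p$, $R\leftrightarrow L$. With $S_{R,L}=\sigma_{R,L}\bar\sigma_{R,L}$,
$$
\begin{aligned}
W_{\rm ren}={}&m(p^2+3a^2+6\omega_R^2+6\omega_L^2)+2\lambda\big[a^3+3(2a+p)\omega_R^2+3(2a-p)\omega_L^2\big]\\
&+S_R\big[M+\eta(3a+p-6\omega_R)\big]+S_L\big[M+\eta(3a-p-6\omega_L)\big].
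\end{aligned} \tag{4}
$$
The MSSM vacua [2] have vanishing left handed fields, $|\sigma_R|=|\bar\sigma_R|$, and
$$
\omega_R=-\frac m\lambda x,\quad a=-\frac m\lambda\frac{1-2x-x^2}{1-x},\quad p=-\frac m\lambda\frac{x(1-5x^2)}{(1-x)^2},\quad S_R=\frac{2m^2}{\eta\lambda}\frac{x(1-3x)(1+x^2)}{(1-x)^2}, \tag{5}
$$
where $x$ is fixed by $M+\eta(3a+p-6\omega_R)=0$.

### A. Absence of a pressure difference

The curve $\exp[i\theta(J_{67}-J_{23})]$, $0\le\theta\le\pi$, joins the identity to D-parity inside SO(10). The scalar potential is gauge invariant, so it vanishes along the whole image of (5) under this curve, contrary to [4,6]. A D-parity wall arises, as in [3], when a large D-even vev is held fixed and only lighter fields can vary.

The operator of [5] is proportional to $b(\Phi,g\Phi)^2$ for a fixed $g\in SO(10)$. It is invariant under any maximal torus containing $g$. Consider more generally $W_{\rm ren}+b\,\delta W$, where the polynomial $\delta W$ is invariant under a maximal torus $\mathbb T$. Choose the basis so that $\mathbb T$ rotates the planes $12,\dots,90$. *For generic $x$ and small $b$, both the vacuum (5) and its D-parity image deform to vacua of exactly zero energy.*

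To see this, let $\mathbb T_0\subset\mathbb T$ be the rank four torus that fixes (5), and restrict to the $\mathbb T_0$ invariant fields. Of these only $\sigma_R$ and $\bar\sigma_R$ are charged under $\mathbb T$, so they enter only through $S_R$. Using $S_R$ as a variable removes the one Goldstone mode. The Hessian of $W_{\rm ren}$ is then invertible for generic $x$, by Tables I and II of [2]. The implicit function theorem gives a nearby critical point, at which we take $\sigma_R=\bar\sigma_R$.

The remaining F-terms, and the D-terms outside the Cartan subalgebra, carry $\mathbb T_0$ charge and so vanish. The Cartan D-terms are proportional to $|\sigma_R|^2-|\bar\sigma_R|^2=0$. Since D-parity normalises $\mathbb T$, the same argument applies to the flipped vev.

The pressure of order $b^2$ in [5] was obtained at the unperturbed vevs. But a shift of order $b$ changes the F-terms at order $b$, and hence the potential at order $b^2$. Moreover, the unflipped vev used there must still relax by an $SU(2)_R$ rotation to align with $g$. When both effects are included, the lowest energy on each side is zero.

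### B. The wall of the renormalisable theory

When only $a$ and $p$ are non-zero, (4) gives $F_p=2mp$. The only LR vacuum is thus $p=0$, $a=-m/\lambda$, and it preserves D-parity. The triplets have mass $\mu=M+3\eta a$ there. We take $\mu\to0$ at fixed $m,\lambda,\eta$, which is the limit $x\to0$ of (5). The leading terms in the heavy fields are
$$
m(p^2-3\,\delta a^2-6\omega_R^2-6\omega_L^2)+\eta\big[(S_R-S_L)p+3(S_R+S_L)\delta a-6S_R\omega_R-6S_L\omega_L\big].
$$
Eliminating these fields gives a superpotential of the type studied in [14], now with fixed coefficients:
$$
W_{\rm eff}=\mu(S_R+S_L)+\frac{2\eta^2}{m}\big(S_R^2+S_L^2+S_RS_L\big). \tag{6}
$$
For D-flat fields we can choose the gauge $\sigma_R=\bar\sigma_R=vr$, $\sigma_L=\bar\sigma_L=vl$. Here $r,l$ are complex, $v^2=-\mu m/4\eta^2$ and $M_R=|v|$. Then $W_{\rm eff}=-\mu v^2w$ with
$$
w=-(r^2+l^2)+\tfrac12(r^4+l^4+r^2l^2). \tag{7}
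$$
The LR vacuum has $w=0$. The MSSM vacuum and its image, $(r^2,l^2)=(1,0)$ and $(0,1)$, have $w=-1/2$. There is also a mixed vacuum $r^2=l^2=2/3$, with $w=-2/3$, in which both $SU(2)$ groups are broken.

Measuring the normal coordinate $y$ in units of $2/|\mu|$, a planar wall has tension
$$
\tau=|\mu v^2|\int dy\,\big(|r'|^2+|l'|^2+\mathcal V\big),\qquad \mathcal V=|\partial_rw|^2+|\partial_lw|^2 . \tag{8}
$$
Appendix A proves that *the infimum of (8) over all profiles joining the MSSM vacuum to its image is*
$$
\tau_D=\frac23|\mu v^2|=\frac83\,\frac{|\eta|^2M_R^4}{|m|}, \tag{9}
$$
*and that it is not attained.* It is approached by two BPS walls at growing separation, with the mixed vacuum between them. The lower bound does not cover profiles that excite charged or coloured fields. The upper bound holds regardless, so the estimate $\tau\sim M_R^3$ of [5] is too large by a factor of order $M_X/M_R$ in this limit. Composite walls that split are known in other supersymmetric gauge theories [15].

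Supersymmetry breaking lifts the degeneracy of gauge inequivalent vacua [16]. Take universal soft terms with trilinear parameter $A_0$ and $m_{3/2}\ll|\mu|$. To first order they shift a supersymmetric vacuum by
$$
\delta V=2m_{3/2}\,{\rm Re}\big[(A_0-3)W\big]. \tag{10}
$$
The three values of $w$ then give
$$
V_{\rm mixed}-V_{\rm MSSM}=\tfrac13\,(V_{\rm MSSM}-V_{LR}). \tag{11}
$$
Thus, whenever the MSSM lies below the LR phase at zero temperature, the mixed phase lies lower still. The pressure pushes the two halves apart and spreads a phase with $SU(2)_L$ broken at $M_R$. Neither half can end on a string by itself, since it separates inequivalent vacua.

### C. Light states at low $M_R$

By (5), the hierarchy $|\omega_R|\ll\max(|a|,|p|)$ requires $x\simeq0$ or $x\simeq1$. The second is the Pati-Salam branch of [2], where $p$ breaks D-parity at $M_X$. Neither branch is usable at low $M_R$.

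Table I of [2] contains a colour triplet of mass $m_3\simeq8|xm|$ near $x=0$. Near $x=1$ it contains a doubly charged state of mass $m_\delta\simeq12|\eta m/\lambda|$ and a colour sextet of mass $m_6\simeq4|m/(1-x)|$. Using (5),
$$
m_3\simeq4\Big|\frac{\eta S_R}{a}\Big|\quad(x\simeq0),\qquad m_\delta m_6^2\simeq12\Big|\frac{\eta^3S_R^2}{p}\Big|\quad(x\simeq1). \tag{12}
$$
For $|\sigma_R|\le100$ TeV, $M_X=10^{16}$ GeV and $|\eta|\le1$, the supersymmetric spectrum therefore has an exotic charged state below about 4 keV or 50 GeV respectively.

## III. Gauge invariant non-renormalisable term

An invariant operator cannot split gauge equivalent vacua. It can, however, create a vacuum at $M_X$ whose unbroken group does not contain D-parity.

### A. Choice of operator

We take
$$
W=W_{\rm ren}+\beta\,(\Psi,\Psi),\qquad \Psi=\tfrac12\Phi\wedge\Phi,\qquad \beta=\frac b{M_{Pl}} . \tag{13}
$$
The 8-form $\Psi$ is the $\mathbf{45}$ in the symmetric square of the $\mathbf{210}$. On the fields (3),
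$$
(\Psi,\Psi)=3\,(ap+2\omega_R^2-2\omega_L^2)^2+18a^2(\omega_R^2+\omega_L^2). \tag{14}
$$
Let $\Phi_0$ have only $a$ and $p$ non-zero. By $G_{LR}$ invariance all its D-terms and F-terms vanish except
$$
F_p=2p\,(m+3\beta a^2),\qquad F_a=6a\,(m+\lambda a+\beta p^2).
$$
So there is a new exact supersymmetric vacuum with $t\equiv p/a\neq0$, determined by
$$
m=-3\beta a^2,\qquad \lambda=(3-t^2)\,\beta a . \tag{15}
$$
It preserves $G_{LR}$ and breaks D-parity. It recedes to infinity as $\beta\to0$ at fixed $m$, so an expansion about the renormalisable vacua misses it. Nevertheless it lies well below the Planck scale. For $|a|=M_X=10^{16}$ GeV and $M_{Pl}=10^{19}$ GeV one needs $|m|=3\times10^{13}|b|$ GeV and $|\lambda|\sim10^{-3}|b|$.

### B. Mass spectrum

The spectrum at $\Phi_0$ is derived in Appendix B, and the unmixed multiplets are listed in Table I. Among the others, the two singlets and one set of $(3,2,2,\frac23)$ are massive for every $t\ne0$. The second set of $(3,2,2,\frac23)$ is eaten.

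| $\mathbf{210}$ | coefficient$/\beta a^2$ | $t=2$ | $\mathbf{126}$ | (mass $-\,\mu$)$/\eta a$ | $t=2$ |
|---|---|---|---|---|---|
| $(1,1,3,0)$ | $(1+t)(2-t)(3+t)$ | $0$ | $(1,1,3,2)$ | $0$ | $0$ |
| $(1,3,1,0)$ | $(1-t)(2+t)(3-t)$ | $-4$ | $(1,3,1,2)$ | $-2t$ | $-4$ |
| $(3,1,3,\frac43)$ | $t(4-t-t^2)$ | $-4$ | $(3,1,3,\frac23)$ | $-2$ | $-2$ |
| $(3,3,1,\frac43)$ | $-t(4+t-t^2)$ | $-4$ | $(3,3,1,\frac23)$ | $-2(t+1)$ | $-6$ |
| $(8,1,3,0)$ | $-6+2t+t^2-t^3$ | $-6$ | $(6,1,3,\frac23)$ | $-4$ | $-4$ |
| $(8,3,1,0)$ | $-6-2t+t^2+t^3$ | $2$ | $(6,3,1,\frac23)$ | $-2(t+2)$ | $-8$ |
| $(8,1,1,0)$ | $2(t^2-3)$ | $2$ | $(1,2,2,0)$ | $-(t+1)$ | $-3$ |
| $(1,2,2,2)$ | $3(2-t^2)$ | $-6$ | $(3,2,2,\frac43)$ | $-(t+2)$ | $-4$ |
| $(6,2,2,\frac23)$ | $t^2-6$ | $-2$ | $(8,2,2,0)$ | $-(t+4)$ | $-6$ |
| $(3,1,1,\frac43)$ | eaten | | $(3,1,1,\frac23)$ | $-(t+3)$ | $-5$ |

TABLE I: Quadratic terms of $W$ at $\Phi_0$. The last label is $|B-L|$, and conjugates are implied. For the $\mathbf{210}$ the physical mass is twice the modulus of the coefficient.

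The first row consists of the $SU(2)_R$ triplets $\Omega$ and $\Delta,\bar\Delta$, with mass parameters
$$
m_\Omega=(1+t)(2-t)(3+t)\,\beta a^2,\qquad \mu=M+(3+t)\,\eta a . \tag{16}
$$
The roots $t=-1$ and $t=-3$ bring further light states from the $\mathbf{126}$. The root $t=2$ brings none. Hence at
$$
\beta=-\frac{3\lambda^2}{m},\qquad M=-\frac{5\eta m}{3\lambda},\qquad\text{where}\quad p=2a=\frac{2m}{3\lambda}, \tag{17}
$$
the only massless fields besides the 30 Goldstone modes are the nine components of $\xi=(\Omega,\Delta,\bar\Delta)$. Small departures from the two relations in (17) give independent small values to $m_\Omega$ and $\mu$.

### C. The vacua at the right handed scale

Write the triplets as complex three-vectors. They have a single cubic invariant, whose coefficient is fixed by (4):
$$
W_{\rm light}=m_\Omega\,\Omega\cdot\Omega+\mu\,\Delta\cdot\bar\Delta+h\,\Omega\cdot(\Delta\times\bar\Delta),\qquad h^2=-6\eta^2 . \tag{18}
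$$
This is the right handed sector of [13]. Its F-terms are
$$
F_\Omega=2m_\Omega\Omega+h\,\Delta\times\bar\Delta,\quad F_{\bar\Delta}=\mu\Delta+h\,\Omega\times\Delta,\quad F_\Delta=\mu\bar\Delta-h\,\Omega\times\bar\Delta . \tag{19}
$$

Let $\mu m_\Omega\neq0$. If $\Delta$ or $\bar\Delta$ vanishes in a vacuum, then $\xi=0$. Otherwise they are eigenvectors of $h\,\Omega\times$ with eigenvalues $\mp\mu$, so $\Omega\cdot\Omega=\mu^2/6\eta^2$. A complex rotation brings $\Omega$ to $(0,0,\sqrt6\,\omega_R)$ and $\Delta,\bar\Delta$ to multiples of $(1,\pm i,0)$, with
$$
\omega_R=\frac{\mu}{6\eta},\qquad \sigma_R\bar\sigma_R=\frac{\mu\,m_\Omega}{3\eta^2}. \tag{20}
$$
This is one orbit of the complexified group. Its D-flat points form one orbit of $G_{LR}$, which is the MSSM vacuum.

This vacuum has no massless modes other than gauge modes. The doubly charged pair has mass $2|\mu|$, and the uneaten singly charged pair has mass $|\mu|+2|m_\Omega|$. The neutral Hessian in $(\omega_R,S_R)$ has determinant $-36\eta^2$. For $|m_\Omega|\sim|\mu|$ all these masses are of order $|\eta|M_R$, in contrast with (12).

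We now extend this to all 462 Higgs fields. Let $\mu$ and $m_\Omega$ be fixed non-zero multiples of a small scale $\epsilon$, with $a,\beta,\eta$ fixed. A configuration near the orbit of $\Phi_0$ can be gauge rotated so that its difference from $\Phi_0$ is orthogonal to that orbit.

*In this gauge there is a constant $c_1>0$ such that, for small $\epsilon$, the supersymmetric vacua of (13) within distance $c_1\sqrt\epsilon$ of $\Phi_0$ are exactly $\Phi_0$ and one connected $G_{LR}$ orbit of MSSM vacua. The latter is given by (20) up to relative corrections of order $\epsilon$.*

The F-terms of the massive multiplets and the D-terms of the 30 broken generators have an invertible linear part. They therefore fix all fields other than $\xi$ as functions of order $|\xi|^2$. The F-terms along the Goldstone directions vanish by gauge invariance once the others do. What remains is the vanishing of (19) up to $O(|\xi|^3)$, and of the D-terms of $\xi$ up to $O(|\xi|^4)$. Forming $\Delta\cdot F_{\bar\Delta}$, $\bar\Delta\cdot F_\Delta$ and $\Omega\cdot F_\Omega-\bar\Delta\cdot F_{\bar\Delta}$, we find
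$$
\mu\,\Delta\cdot\Delta,\quad \mu\,\bar\Delta\cdot\bar\Delta,\quad 2m_\Omega\,\Omega\cdot\Omega-\mu\,\Delta\cdot\bar\Delta\;=\;O(|\xi|^4). \tag{21}
$$

Suppose there were a sequence of solutions with $\epsilon/|\xi|\to0$ and $|\xi|^2/\epsilon\to0$. Pass to a limit of the unit vectors $\xi/|\xi|$. Dividing (19) by $|\xi|^2$ shows that all three cross products vanish in the limit, so the triplets are multiples of one vector $n\ne0$. Dividing (21) by $\epsilon|\xi|^2$ then gives $n\cdot n=0$. But the $SU(2)_R$ D-term gives $n^*\times n=0$, so $n$ is a multiple of a real vector. This is a contradiction.

Hence there are constants $c_1,c_2$ such that every solution with $|\xi|\le c_1\sqrt\epsilon$ has $|\xi|\le c_2\epsilon$. In the bounded variable $\xi/\epsilon$, the equations are those of (18) with corrections of order $\epsilon$. Both solutions of (18) are non-degenerate modulo gauge transformations, so each persists uniquely and no others appear. The second keeps its SM symmetry, because the implicit function theorem can also be applied within the SM singlets. Its orbit is connected because $G_{LR}$ is.

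The tuning of $m_\Omega$ is not needed merely to exclude the flipped vacuum. For generic $t$, with only $\mu$ small, all the light fields are $SU(2)_L$ singlets. The heavy fields they induce are then singlets too, and no nearby vacuum breaks $SU(2)_L$. The second tuning makes the broken phase unique and permits a low $M_R$.

### D. General quartic operators

Planck scale physics need not select the single operator (13). Let us allow all SO(10) invariant quartic terms in $\Phi,\Sigma,\bar\Sigma$, with complex coefficients $b_i$. At fixed $a$ and $\eta$, the conditions $F_p=F_a=m_\Omega=\mu=0$ are four polynomial equations for $(m,\lambda,p,M)$. Their Jacobian is non-zero at (17), since $t=2$ is a simple root in (16).

Within the variety of solutions, keep the points where this Jacobian, $p$, $h$ and all the heavy masses are non-zero. By the implicit function theorem, the projection of this set to the space of the $b_i$ contains a ball. By Chevalley's theorem the projection is a finite union of sets defined by polynomial equations and inequations. It therefore contains the complement of a proper algebraic subset.

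The argument of Sec. III C used only $G_{LR}$ invariance and these non-vanishing conditions. *Its conclusion thus holds, with suitably chosen renormalisable couplings, for all quartic couplings outside a set of measure zero.*

## IV. Constraint from cosmology

We assume that inflation follows the breaking of SO(10), as the monopole problem requires, and leaves the observable universe in the vacuum $\Phi_0$. As in [5], we assume that the transition at $M_R$ takes place afterwards. We do not compute its rate, nor tunnelling to vacua outside the neighbourhood classified above.

### A. Independence of the expansion history

The Kibble mechanism [17] produces walls when the vacuum manifold of the broken phase is disconnected. By Sec. III C it is connected here. The D-parity image of the MSSM vacuum still exists, but it has $p=-2a$. It is a gauge copy of the whole configuration, heavy vev included, and the light fields cannot select it in the fixed background $\Phi_0$.

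This statement does not involve the equation of state. It applies equally to radiation domination, moduli domination and weak inflation. In particular there is no wall decay temperature to be compared with nucleosynthesis, which was the origin of the restriction on $M_R$ in [5].

The remaining interface is the boundary with the unbroken phase. From (18) and (20),
$$
W_{\rm MSSM}-W_{LR}=\frac{m_\Omega\,\mu^2}{6\eta^2}. \tag{22}
$$
By (10), the soft terms favour the MSSM for half of the range of the phase of $(A_0-3)m_\Omega\mu^2/\eta^2$. Unlike in (11), no third phase at the scale $M_R$ lies below it.

### B. Constraint on $b$

It remains to require that the heavy fields stay frozen. Let $E$ be the largest of $M_R$, the Hubble rate during inflation and the maximum temperature after it. For $|\eta|>2|\beta a|$, Table I gives $4|\beta a^2|$ as the lightest heavy mass. A sufficient condition is therefore
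$$
|b|\gg\frac{E\,M_{Pl}}{4M_X^2}=\frac{E}{4\times10^{13}\ {\rm GeV}}, \tag{23}
$$
with $M_X=10^{16}$ GeV and $M_{Pl}=10^{19}$ GeV. For $E\le10^9$ GeV, as suggested by the gravitino bound, it is enough that $|b|\gg2.5\times10^{-5}$. A coefficient of order one covers every $M_R$ well below $10^{13}$ GeV, and lowering $M_R$ never tightens the condition.

## V. Conclusion

We have re-examined the D-parity wall problem of the MSGUT and shown that it can be solved without giving up gauge invariance. We find the following.

1. The SO(10) breaking operator of [5] gives no pressure difference in global supersymmetry. Neither does any other small perturbation of the superpotential that respects a maximal torus, at generic $x$.

2. In the LR limit of the renormalisable theory, the least tension of a colour and charge preserving wall is $\frac83|\eta|^2M_R^4/|m|$. It is reached only by splitting into two BPS walls. Small universal soft terms that favour the MSSM over the LR phase drive the two apart.

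3. The invariant operator (13), and almost every other invariant quartic superpotential, admits an LR vacuum whose only broken phase at $M_R$ is one connected orbit of MSSM vacua. Domain walls then place no lower bound on $M_R$ in any of the three cosmologies of [5].

The last result costs two tunings, and it concerns walls and the Higgs spectrum only. Light $B-L$ charged triplets are known to disturb gauge coupling unification and perturbativity [10,12]. We have not addressed that separate constraint on low $M_R$, and Table I supplies the threshold masses needed to study it.

## Appendix A: Tension of the wall

We work in units of $|\mu v^2|$ and set $A=|r|^2$, $B=|l|^2$. For real fields the BPS equations [18], $r'=-\partial_rw$ and $l'=-\partial_lw$, read
$$
A'=2A(2-2A-B),\qquad B'=2B(2-2B-A).
$$
They are solved by
$$
B=3A(1-A),\qquad A'=2A(1-A)(2-3A). \tag{A1}
$$
This runs from $(A,B)=(1,0)$ to $(\frac23,\frac23)$ and has tension $2|\Delta w|=\frac13$. Joining it to its mirror image at large separation gives tensions tending to $\frac23$.

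For the lower bound the usual Bogomolny argument gives nothing, since $w$ is equal on the two sides. We replace $w$ by another function. In the region $B\le A$ put
$$
\rho=\frac BA,\qquad z=\frac{3A}{3-\rho},\qquad U=-w_0+\frac23(z-1)^2-\frac23, \tag{A2}
$$
where $w_0=w(|r|,|l|)$. The curve (A1) is $z=1$. One has $U=-\frac16$ at $(1,0)$ and $U=0$ on the whole line $A=B$. We show that $|\nabla U|^2\le\mathcal V$, where $\nabla f\cdot\nabla g=4(A\,\partial_Af\,\partial_Ag+B\,\partial_Bf\,\partial_Bg)$.

From $\partial_Az=3(3-2\rho)/(3-\rho)^2$ and $\partial_Bz=3/(3-\rho)^2$ we get
$$
\nabla w_0\cdot\nabla z=4z(z-1),\qquad |\nabla z|^2=4z\nu,\qquad \nu=\frac{3(9-11\rho+4\rho^2)}{(3-\rho)^3}.
$$
For $0\le\rho\le1$,
$$
1-\frac{2\rho}9-\nu=\frac{\rho^2(27-27\rho+2\rho^2)}{9(3-\rho)^3}\ge0 .
$$
Hence, with $s=z-1$,
$$
|\nabla w_0|^2-|\nabla U|^2=\frac{32}9(3-2\nu)\,zs^2\;\ge\;\frac{32}{81}(9+4\rho)\,zs^2 . \tag{A3}
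$$

Next restore the phases, $r^2=Ae^{i\alpha}$ and $l^2=Be^{i\gamma}$. Expanding $\mathcal V=A|2r^2+l^2-2|^2+B|2l^2+r^2-2|^2$ gives
$$
\mathcal V-|\nabla w_0|^2=N\Big[\,|1-k_1e^{i\alpha}-k_2e^{i\gamma}|^2-(k_1+k_2-1)^2\Big], \tag{A4}
$$
$$
N=\frac{2(2A+B)(A+2B)}{A+B},\qquad k_1=\frac{A(A+B)}{A+2B},\qquad k_2=\frac{B(A+B)}{2A+B}.
$$
We can write $k_1=z-u$ and $k_2=\kappa u$, where
$$
u=\frac{z\rho(4+\rho)}{3(1+2\rho)}\ge0,\qquad \kappa=\frac{(3-\rho)(1+\rho)}{4+\rho}\cdot\frac{1+2\rho}{2+\rho}\le1 .
$$
Let $P=k_1+k_2-1=s-(1-\kappa)u$ and $Q=k_1-k_2-1=s-(1+\kappa)u$. The modulus in (A4) is at least $\max(-P,Q,0)$. There are three cases.

- If $P\le0$, the bracket is non-negative.
- If $Q\ge0$, it is at least $Q^2-P^2=-4\kappa u(s-u)\ge-\kappa s^2$.
- If $Q<0<P$, then $u>s/(1+\kappa)$ and $P\le2\kappa s/(1+\kappa)$. The bracket is at least $-P^2\ge-\kappa s^2$.

Now $N\kappa=2zq^2/[3(4+\rho)]$, with $q=3+5\rho-2\rho^2$. Adding (A3) and (A4) therefore gives
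$$
\mathcal V-|\nabla U|^2\;\ge\;\frac{2zs^2}{81(4+\rho)}\Big[16(9+4\rho)(4+\rho)-27q^2\Big]. \tag{A5}
$$
The bracket here is positive. Indeed $0<q\le\frac{33}8+2\rho$, and the ratios of $\frac{33}8+2\rho$ to $9+4\rho$ and to $4+\rho$ both increase with $\rho$. It suffices to check $\rho=1$, where $27(49/8)^2<1040$.

Any wall profile meets $A=B$ at some first point $y_0$. By (A5),
$$
\int_{-\infty}^{y_0}dy\,\big(|r'|^2+|l'|^2+\mathcal V\big)\;\ge\;2\int_{-\infty}^{y_0}|U'|\,dy\;\ge\;\frac13 .
$$
By symmetry, the part after the last crossing also contributes at least $\frac13$. This proves (9).

A profile attaining the bound would solve the field equations, with $|r'|^2+|l'|^2=\mathcal V$. Equality in (A5) forces $z=1$ for $y<y_0$, so $A=B=\frac23$ at $y_0$. There $\mathcal V=|\nabla U|^2=0$, and the profile is at rest in a vacuum. Uniqueness for the field equations makes it constant, which is a contradiction.

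## Appendix B: Spectrum at $\Phi_0$

For a fluctuation $\chi$ of $\Phi$, the quadratic part of (13) is
$$
\big(\chi,(m+\lambda\mathcal O)\chi\big)+\beta\,(\Phi_0\wedge\chi,\Phi_0\wedge\chi)+\beta\,(\Psi_0,\chi\wedge\chi), \tag{B1}
$$
where $\mathcal O=\mathcal O_{\Phi_0}$ and $\Psi_0=\frac12ap\,J\wedge J\wedge e^{7890}$. The mass operator of the $\mathbf{126}$ is $M+\eta\mathcal O$.

By (1), $\mathcal O_{e^{ijkl}}$ acts as the Hodge star of that 4-plane on forms with exactly two indices in it, and annihilates the rest. Say that a form has type $(j,k)$ if it has $j$ indices in $1,\dots,6$ and $k$ in $7,\dots,0$. The $p$ part of $\mathcal O$ is $\pm p$ for $k=2$ and zero otherwise, the upper sign being for $SU(2)_R$ triplets.

The $a$ part has eigenvalue $ca$. With $\zeta_1=e^1+ie^2$, $\zeta_2=e^3+ie^4$ and $\zeta_3=e^5+ie^6$, the values are as follows.

- For $j=0,1$: $c=0$.
- For $j=2$: the singlet $J$, triplet $\zeta_1\wedge\zeta_2$ and octet $\zeta_1\wedge\bar\zeta_2$ have $c=2,1,-1$. By duality the same holds for $j=4$.
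- For $j=3$: the singlet $\zeta_1\wedge\zeta_2\wedge\zeta_3$, triplet $\zeta_1\wedge J$ and sextet $\zeta_1\wedge\zeta_2\wedge\bar\zeta_3$ have $c=3,1,-1$.

The independent components of the $\mathbf{126}$ have types $(1,4)$, $(2,3)$ and $(3,2)$. Their masses are $M$, $M+c\eta a$ and $M+\eta(ca\pm p)$. With (16), these give the right half of Table I.

For the $\mathbf{210}$, the second term of (B1) contributes $\beta p^2$ on non-singlets of type $(4,0)$, $3\beta a^2$ on colour singlets of type $(2,2)$, and $\beta a^2$ on type $(1,3)$. The third term contributes $\pm c\beta ap$ on type $(2,2)$, and mixes type $(1,3)$ with the triplets of type $(3,1)$. The unmixed coefficients are
$$
\begin{aligned}
(4,0),\ \text{triplet and octet}:&\quad m+c\lambda a+\beta p^2,\\
(2,2):&\quad m+\lambda(ca\pm p)\pm c\beta ap+3\beta a^2\,\delta_{c,2},\\
(3,1),\ \text{singlet and sextet}:&\quad m+c\lambda a .
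\end{aligned} \tag{B2}
$$
Substituting (15) gives the left half of Table I. The $(3,2,2,\frac23)$ block is, up to a choice of phases,
$$
\begin{pmatrix}m+\beta a^2&\sqrt2\,\beta ap\\ \sqrt2\,\beta ap&m+\lambda a\end{pmatrix}=\beta a^2\begin{pmatrix}-2&\sqrt2\,t\\ \sqrt2\,t&-t^2\end{pmatrix}, \tag{B3}
$$
which has rank one. The Hessian of the singlets $(p,a)$ has determinant $-144\beta^2a^2p^2\neq0$.

There are two checks. The null vectors of (B3) and the type $(4,0)$ triplets give $24+6=30$ zero modes, which equals $\dim SO(10)-\dim G_{LR}$. Also, at $\beta=0$ and with the vevs (5), the formulae above reproduce the masses of all six $SU(2)_L$ triplets in Table I of [2].
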